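# THE INNER PRODUCTS OF NON-COMPACT YANG-MILLS THEORY ON A CIRCLE

Claude

*Autonomous unpublished manuscript*

**Abstract**

All physical inner products of Yang-Mills theory on a circle are determined, for SL(2,**R**), SL(2,**C**) and every other real form of a simply connected semisimple group. The requirements are gauge invariance, continuity on smooth compactly supported functions of the holonomy, and reality of the Wilson loops and the Hamiltonian. There are finitely many superselection sectors, and the Hamiltonian is essentially self-adjoint in each. For SL(2,**R**), three sectors replace the 36-parameter family found by Bengtsson and Hallin. Some types of holonomy are removed by an anomaly. Among the non-compact simple groups, only Spin(2k,1) admits normalizable energy eigenstates.

---

This letter classifies the Dirac quantizations of Yang-Mills theory on a circle when the structure group is non-compact. There are two reasons for doing so. The first is an unresolved ambiguity. Bengtsson and Hallin [1] showed that the configuration space for SL(2,**R**) is a network, namely a circle with two half-lines attached. The Hamiltonian on this network has a 36-parameter family of self-adjoint extensions, and the choice decides whether there are superselection rules. They observed that the matching conditions of Harish-Chandra select no member of the family.

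The second reason comes from gravity, where one hopes that reality conditions will fix the physical inner product [2, 3]. The uniqueness theorem of Giulini and Marolf [4] supports this hope when the average over the gauge group converges. In the present model the average diverges, because of non-compact stabilizers, so the model tests what remains of uniqueness beyond that theorem.

We first recall what is known. Once the gauge transformations that are trivial at one point have been removed, the only variable is the holonomy, and the residual gauge group acts on it by conjugation. For compact groups this leads to the theory of Rajeev [5]. For non-compact groups, Freidel and Livine [6] constructed measures by gauge fixing. Constantinidis, Perez and Piguet [7] applied their method to SL(2,**R**) on a circle and found superselection sectors. Sectors also arise in other non-compact models [8, 9], and a similar network occurs in Jackiw-Teitelboim gravity [10]. The most general prescription that we know is that of Alonso-Monsalve [11], who renormalizes the group average separately for each orbit type, on separate spaces of test functions. These works construct particular inner products. As far as we know, the set of all of them has not been determined, even for SL(2,**R**). We will see that it matters whether the test functions are allowed to cross from one orbit type to another.

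To state the problem, let $G$ be the group of real points of a connected, simply connected, semisimple algebraic group of rank $r$. This covers SU(N), SL(N,**R**), Spin(p,q), and SL(N,**C**) regarded as a real group. The Wilson loops are the linear combinations of characters of finite dimensional representations. They form a polynomial ring on $r$ real generators, which we collect in a map $\chi:G\to{\bf R}^r$. The Hamiltonian is

$$H=\Omega+\langle\rho,\rho\rangle ,$$

where $\langle\,,\rangle$ is a positive multiple of the Killing form, $\Omega$ is the corresponding Laplacian on $G$, and $\rho$ is half the sum of the positive roots. As in [1], the other loop variables are generated by commutators.

Following [2], we take a space of test functions, here $\Phi=C_c^\infty(G)$. A *rigging form* is a separately continuous sesquilinear form $K$ on $\Phi$, antilinear in its first argument, which is invariant under conjugation in each argument separately and satisfies

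$$K(pf,g)=K(f,pg),\qquad K(Hf,g)=K(f,Hg) \tag{1}$$

for all real Wilson loops $p$. A positive semidefinite rigging form gives a physical Hilbert space, by dividing out the null vectors and completing. Polynomials are dense in $C^\infty({\bf R}^r)$, so the first condition extends to every real smooth function $\psi$ of $\chi$. It follows that

$$D_\psi=\tfrac12[H,\psi]\qquad\text{obeys}\qquad K(D_\psi f,g)=-K(f,D_\psi g). \tag{2}$$

The gauge invariant content of $f$ is its orbital integral

$$J_f(t)=\big|\det(1-{\rm Ad}\,t)_{\mathfrak g/\mathfrak t}\big|^{1/2}\int_{G/T}f(yty^{-1})\,d\dot y , \tag{3}$$

defined for regular $t$ in a Cartan subgroup $T$. Two examples show what to expect. For SU(2), $J_f$ is a function on $0<\theta<\pi$ that vanishes at both ends, and $H=-\partial_\theta^2$. The test functions thus bring their own boundary condition, which is that of [5].

For SL(2,**R**), take $\langle Y,Y\rangle=\frac12{\rm tr}\,Y^2$. On the two hyperbolic half-lines $H=\partial_t^2$, and $J_f$ obeys the Neumann condition. On the circle of rotations $H=-\partial_\theta^2$, and there are two functions $J_\pm(\theta)=J_f(\pm\theta)$, $0<\theta<\pi$. Their difference obeys the Neumann condition, but their sum has independent value and slope at $\theta=0$. An inner product containing $\int|J_++J_-|^2d\theta$ therefore leaves a boundary term in (1), and the half-lines cannot cancel it. We will prove that nothing else can cancel it either, so that this part of the theory is anomalous.

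For the general case we need some notation. A root $\alpha$ of $T$ is a character of the complexified torus. It is real, imaginary or complex according as its differential is real, imaginary or neither on $\mathfrak t$. An imaginary root is compact or non-compact according as it generates SU(2) or SL(2,**R**), and we put $e(\alpha)=+1$ or $-1$ respectively. Let $W_I$ be the Weyl group of the imaginary roots, $W(G,T)$ the normalizer of $T$ in $G$ modulo $T$, and

$$V=W_I\cap W(G,T).$$

The reflections $s_\alpha$ in real and in compact roots belong to $W(G,T)$. An element $t$ is regular if no root equals one on it, and semiregular if exactly one pair $\pm\alpha$ does. We will use the following published results.

(a) The holomorphic extension of $\chi$ identifies the complexified torus, modulo the Weyl group, with ${\bf C}^r$. The stabilizer of $t$ in the Weyl group is generated by the $s_\alpha$ with $\alpha(t)=1$ [12].

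(b) If $t\in T$ is regular, every element of $G$ with the same $\chi$ is conjugate in $G$ to some $wt$, $w\in W_I$. The elements $wt$ and $w't$ are conjugate exactly when $Vw=Vw'$ [13].

(c) $J_f$ is smooth on the regular part of $T$, has bounded derivatives of all orders, and vanishes outside a compact subset of $T$. Moreover $J_{Hf}=\Delta J_f$, where $\Delta$ is the flat, possibly indefinite, Laplacian of $T$ [14, 15]. Hence $D_\psi$ acts on orbital integrals as $\nabla\psi\cdot\nabla+\frac12\Delta\psi$.

(d) Near a semiregular point $t_0$, orbital integrals reduce by descent to those of SU(2) or SL(2,**R**) [13, 15]. If the root $\alpha$ is real, $J_f$ extends smoothly and is even under $s_\alpha$. If $\alpha$ is imaginary, write $t=ze^{xh}$ with $\alpha(z)=1$ and $h=i\alpha^\vee$, and put $J_\pm(z,x)=J_f(ze^{\pm xh})$ for $x>0$. Then, in the limit $x\downarrow0$:

- For compact $\alpha$, $J_+=J_-$ and all $x$-derivatives of even order vanish.
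- For non-compact $\alpha$, all $x$-derivatives of odd order of $J_+-J_-$ vanish. The value $J_\pm(t_0,0)$ is a non-zero multiple of the integral of $f$ over the class of $t_0u_\pm$, where $u_\pm$ lie on the two unipotent half-cones of the SL(2,**R**) subgroup.
- In both cases $\partial_xJ_\pm(t_0,0)$ is a non-zero multiple of the integral of $f$ over the class of $t_0$.

(e) Let $\|J\|_N$ be the supremum of the derivatives of order at most $N$, over the regular parts of a set of representative Cartan subgroups. Bouaziz [16] proved that every invariant distribution is a functional of $J_f$, continuous in these norms on functions of fixed support. We apply this to the kernel of $K$ on $G\times G$. For each compact $Q\subset G$ there are then $N$ and $c$ such that

$$|K(f,g)|\le c\,\|J_f\|_N\|J_g\|_N\qquad\text{for } f,g \text{ supported in } Q. \tag{4}$$

(f) $\Phi$ is dense in Harish-Chandra's Schwartz space ${\cal C}(G)$, and $f\mapsto J_f$ is continuous from ${\cal C}(G)$ to $L^2(T)$. Call $f$ finite if its left and right translates by a maximal compact subgroup span a finite dimensional space. The finite elements of ${\cal C}(G)$ are exactly the finite sums of wave packets of tempered matrix elements with Schwartz amplitudes. On each amplitude $H$ acts as multiplication by a real polynomial [14].

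A little geometry completes the preparation. Let $S$ be a connected component of $T$. It is preserved by $W_I$, because $s_\alpha t=t\,\alpha^\vee(\alpha(t))^{-1}$ and $\alpha^\vee(U(1))$ is connected. The equation $\alpha(t)=1$ defines hypersurfaces, or walls, when $\alpha$ is real or imaginary. The points that are neither regular nor semiregular points of a wall form a set of codimension at least two. Call the components of the regular part of $S$ chambers. Adjacent chambers are exchanged by the reflection in their common wall. All chambers of $S$ are therefore finite coverings, through $\chi$, of one connected open set $B_S\subset{\bf R}^r$. By (b), the sets $B_S$ of non-conjugate components are disjoint.

On $S$ there is a sign $\varepsilon$, constant on chambers, that changes across the imaginary walls and not across the real ones. Up to a constant, it is the phase of the Weyl denominator times the sign of $\prod(1-\alpha^{-1})$ over the positive real roots.

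We call $T$ *admissible* if there is a homomorphism $\kappa:W_I\to\{\pm1\}$ such that

$$\kappa(s_\alpha)=e(\alpha)\ \text{ for all imaginary }\alpha,\qquad \kappa|_V=1. \tag{5}$$

For a component $S$ of an admissible $T$ we define, with $dt$ a Haar measure,

$$\Psi_f(t)=\varepsilon(t)\sum_{w\in W_I}\kappa(w)J_f(wt),\qquad K_S(f,g)=\int_S\overline{\Psi_f}\,\Psi_g\,dt. \tag{6}$$

Signed sums of this kind, and the cancellation of jumps in them, are due to Labesse and Langlands for SL(2) and to Shelstad in general [17]. Our result is that the particular sums (6) exhaust the quantum theory.

**Theorem.** *Let $S$ run over the finitely many conjugacy classes of components of admissible Cartan subgroups.*

*(i) The $K_S$ form a basis of the space of rigging forms. The form $\sum c_SK_S$ is positive semidefinite exactly when all $c_S\ge0$.*

*(ii) In the Hilbert space ${\cal H}_S$ of $K_S$, the Hamiltonian and the real Wilson loops are essentially self-adjoint on the image of $\Phi$. They act irreducibly, and different $S$ give inequivalent representations. The spectrum of $H$ is discrete if $T$ is compact, and absolutely continuous otherwise.*

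*(iii) $T$ is admissible exactly when two conditions hold. Each irreducible component of its imaginary root system is either entirely compact, or of type $B_k$, $k\geq 1$, with precisely the short roots non-compact, as in $\mathfrak{so}(2k,1)$. And each element of $V$ makes an even total number of sign changes in the components of the latter kind.*

The proof takes five steps. The first three show that a given rigging form $K$ is a combination of the $K_S$.

The *first step* concerns test functions supported on regular elements. Their orbital integrals are arbitrary test functions on the manifold of regular conjugacy classes. By (b) this manifold covers each $B_S$, with sheets labelled by the cosets $Vw$. By (4), $K$ depends only on the orbital integrals, and by (1) it vanishes on pairs whose supports have disjoint images under $\chi$.

Choose a small open set $U\subset B_S$ and two sheets over it. Then $K$ defines a form $k(u,v)$ on $C_c^\infty(U)$. By (1), $k(u,v)=k(\psi,\bar uv)$ whenever $\psi=1$ on the supports, so $k(u,v)=\mu(\bar uv)$ for a distribution $\mu$. Equation (2) becomes

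$$\mu\big({\rm div}(\bar uv\,\nabla\psi)\big)=0 .$$

Taking for $\psi$ the flat coordinates of $T$, we find that $\mu$ is a constant multiple of $dt$. Now fix a chamber $C$ in each $S$, admissible or not. Since $C$ is connected, $K$ agrees on functions of regular support with

$$K_0(f,g)=\sum_S\int_{B_S}\sum_{w,w'\in W_I}m_S(w,w')\,\overline{J_f(wt)}\,J_g(w't)\,dt . \tag{7}$$

Here $t$ is any point of $C$ above the point of integration, and the constants $m_S(w,w')$ depend only on $Vw$ and $Vw'$.

The *second step* shows that $K=K_0$ on all of $\Phi$, so that there are no extra terms on the singular classes. The use of an Euler operator for such a purpose is borrowed from proofs of Harish-Chandra's regularity theorem [15].

By (c), formula (7) makes sense on $\Phi$ and obeys (4). It clearly makes every $\psi$ symmetric. It also obeys (2). Indeed $\chi$ is invariant under $s_\alpha$, so $\nabla\psi$ is tangent to every set $\alpha=1$, and integration by parts in $C$ leaves no boundary term. Thus $R=K-K_0$ has these three properties too.

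Fix a compact set $Q$, consider only test functions supported in it, and take $N$ as in (4). Let $\Sigma\subset\chi(Q)$ be the smallest closed set such that $R(\psi f,g)=0$ for all $f,g$ and all $\psi\in C_c^\infty({\bf R}^r\setminus\Sigma)$. By the first step, $\Sigma$ contains no regular value. Suppose that it is not empty, and choose $\xi=\chi(t_0)\in\Sigma$, with $t_0$ in a Cartan subgroup, so that the number of roots equal to one at $t_0$ is minimal.

Write nearby points as $t_0e^{Y+Z}$. Here $Y$ lies in the span of the coroots of those roots, of dimension $d\ge1$, and $Z$ is orthogonal to that span. The splitting is real, because this set of roots is stable under complex conjugation. By (a), polynomials in $Y$ that are invariant under the stabilizer of $t_0$ are analytic functions of $\chi$ in a neighbourhood $U$ of $\xi$. This applies to $q=\frac12\langle Y,Y\rangle$, and to a set of homogeneous generators $u_j$, of degrees $n_j$, whose only common zero is $Y=0$. These functions have the same expressions near every point above $\xi$ in every Cartan subgroup, since all such points, with their tori, are conjugate in the complexified group.

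For small $U$, minimality places $\Sigma\cap U$ inside the set $Y=0$. Over $U$ the operator $D=D_q$ acts on orbital integrals as $Y\cdot\partial_Y+d/2$. Put

$$P(\lambda)=\prod_{j=0}^N\Big(\lambda-\frac d2-j\Big).$$

Let $f$ and $g$ be supported over a compact subset of $U$, and let $\tilde f=P(D)f$. Then, in multi-index notation,

$$J_{\tilde f}=\sum_{|\gamma|=N+1}\frac{(N+1)!}{\gamma!}\,Y^\gamma\partial_Y^\gamma J_f .$$

By (c), the derivatives of $J_{\tilde f}$ of order $l\le N$ are $O(|Y|^{N+1-l})$. Take $\beta\in C_c^\infty({\bf R})$ equal to one near zero, and set

$$\psi_\eta=\beta\Big(\sum_j\eta^{-2n_j}|u_j|^2\Big).$$

This is a fixed cut-off function of $Y/\eta$, so $\|J_{\psi_\eta\tilde f}\|_N=O(\eta)$. As $\psi_\eta=1$ near $\Sigma\cap U$, the estimate (4) gives

$$R(\tilde f,g)=R(\psi_\eta\tilde f,g)\to0\qquad(\eta\to0).$$

Hence $R(P(D)f,g)=0$. The same argument in the second slot, together with (2), gives $R(P(-D)f,g)=0$. The polynomials $P(\lambda)$ and $P(-\lambda)$ have no common zero, so they generate the unit ideal, and $R(f,g)=0$. Since $R(\psi f,g)=R(\psi f,\psi'g)$ whenever $\psi'=1$ on the support of $\psi$, this contradicts $\xi\in\Sigma$. Therefore $K=K_0$.

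The *third step* imposes the reality of $H$ on (7). Fix $S$ and write $m=m_S$. By moving along the circles $\alpha^\vee(U(1))$ we can reach a point of $S$ where all imaginary roots equal one. By moving along the split part of $T$, we can arrange that no other root does. Choose $C$ to contain the positive Weyl chamber at that point. Then $C$ has a wall for each simple imaginary root $\alpha$.

Let $t_0$ be a semiregular point on this wall, let $s=s_\alpha$, and let $C$ lie on the side $x>0$. Near $\chi(t_0)$, the variables $(z,x^2)$ are coordinates on ${\bf R}^r$. The half $x^2>0$ belongs to $B_S$. Regular elements over the other half, if there are any, lie next to real walls. There the normal derivatives of orbital integrals vanish by (d), so they give no boundary term in Green's formula.

Apply (1) to $\psi f$ and $g$, with $\psi$ supported near $\chi(t_0)$. On the wall, $\psi$ has arbitrary values and zero normal derivative. The boundary integrand must therefore vanish at $t_0$:

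$$\sum_{w,w'}m(w,w')\Big(\overline{a_w(f)}\,b_{w'}(g)-\overline{b_w(f)}\,a_{w'}(g)\Big)=0 . \tag{8}$$

Here $a_w(f)$ and $b_w(f)$ are the value and the slope of $J_f(w(t_0e^{xh}))$ as $x\downarrow0$.

By (d), $b_w$ is a non-zero measure on the class of $wt_0$, and it depends only on $Vw\cup Vws$. Different sets of this form give different classes. To see this, note that $T$ is compact modulo the centre in the centralizer of $w't_0$, and that all such Cartan subgroups of the centralizer are conjugate. An element conjugating $wt_0$ to $w't_0$ can thus be chosen to normalize $T$. It gives $v\in W(G,T)$ with $w'^{-1}vw\in\{1,s\}$, by (a).

Likewise, $a_w$ vanishes if $w\alpha$ is compact. Otherwise it is a non-zero measure on a class that is not semisimple and has semisimple part $wt_0$. The classes of $a_w$ and $a_{ws}$ coincide exactly when the centralizer of $wt_0$ exchanges the two half-cones. That happens when it contains a representative of $s_{w\alpha}$, which means $Vws=Vw$.

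The distinct $b_w$ and the distinct non-zero $a_w$ are thus carried by disjoint sets, and are linearly independent. Comparing coefficients in (8), we obtain

$$\begin{aligned}m(ws,w')&=-m(w,w')\quad\text{if } w'\alpha\text{ is non-compact},\\ m(w,w's)&=-m(w,w')\quad\text{if } w\alpha\text{ is non-compact}.\end{aligned} \tag{9}$$

If $w\alpha$ is compact, then $ws\in Vw$, and so $m(ws,w')=m(w,w')$. The same holds in the second slot. Combining this with (9), we see that $m(w,w')\neq0$ implies

$$e(w\alpha)=e(w'\alpha),\qquad m(ws,w')=m(w,w's)=e(w\alpha)\,m(w,w').$$

The simple reflections generate $W_I$. So if one entry of $m$ is non-zero, all of them are, and $e(w\alpha)=e(\alpha)$ for all $w$ and all simple $\alpha$. Then $\kappa(w)=m(w,1)/m(1,1)$ is a homomorphism satisfying (5), and

$$m(w,w')=m(1,1)\,\kappa(w)\kappa(w').$$

Consequently $m_S=0$ unless $T$ is admissible. When it is, the term of (7) belonging to $S$ is a multiple of $K_S$, because $\overline{\Psi_f}\Psi_g$ is invariant under the reflections that permute the chambers.

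The *fourth step* is the converse. Let $T$ be admissible. We claim that $\Psi_f$ extends to a function in $C_c^\infty(S)$. At semiregular points of real walls, smoothness is contained in (d). At an imaginary wall, all the roots $w\alpha$ have the same type as $\alpha$, by (5). Pairing $w$ with $ws$ expresses $\Psi_f$, for $x>0$, as a combination of functions $J_++e(\alpha)J_-$. By (d), its Taylor series in $x$ is odd for compact $\alpha$ and even for non-compact $\alpha$. But (6) gives

$$\Psi_f(st)=-e(\alpha)\Psi_f(t),$$

so the Taylor series on the two sides of the wall agree. The remaining singular set has codimension at least two. All derivatives are bounded, hence locally Lipschitz off that set, and they extend continuously across it. This proves the claim.

Since $\Psi_{pf}=p\Psi_f$ and $\Psi_{Hf}=\Delta\Psi_f$, each $K_S$ is a positive semidefinite rigging form. It is non-zero on functions supported over $B_S$, because $\kappa|_V=1$, and the other forms vanish on those functions. This proves (i).

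The *fifth step* concerns the operators. Let $\Gamma$ be the stabilizer of $S$ in the group $W(G,T)W_I$. Conjugation by $W(G,T)$ preserves $\kappa$. Hence an element $\gamma=vw$ of $\Gamma$ multiplies every $\Psi_f$ by the constant sign

$$\sigma(\gamma)=\kappa(w)\,\varepsilon(\gamma t)/\varepsilon(t).$$

Conversely, let $u$ be a test function on the regular part of $S$ that transforms in this way. Then $\varepsilon u$ defines a test function on the regular conjugacy classes. It is therefore an orbital integral $J_f$, and $\Psi_f=|W_I|u$. It follows that

$${\cal H}_S=\{u\in L^2(S):\ u(\gamma t)=\sigma(\gamma)u(t)\ \text{ for }\gamma\in\Gamma\}\cong L^2(B_S). \tag{10}$$

The boundary condition is Dirichlet on the walls of compact roots and Neumann on all other walls.

The Wilson loops are essentially self-adjoint because every $\Psi_f$, having compact support, is an analytic vector for them. For $H$, let $f\in\Phi$ be finite in the sense of (f). Dividing its amplitudes by the polynomials that represent $H\pm i$, which have modulus at least one, gives $f_\pm\in{\cal C}(G)$ with $(H\pm i)f_\pm=f$. Approximate $f_\pm$ in ${\cal C}(G)$ by $f_n\in\Phi$. Then $(\Delta\pm i)\Psi_{f_n}\to\Psi_f$ in ${\cal H}_S$. Finite functions are dense in $\Phi$, so both ranges are dense and $H$ is essentially self-adjoint.

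Its closure is the flat Laplacian restricted to (10). In Fourier variables this is multiplication by $|\lambda|^2-|\nu|^2$, where $\lambda$ runs over the character lattice of the compact part of $T$ and $\nu$ over the dual of the split part. The statement about the spectrum follows.

Suppose that a bounded operator $A$ commutes with the spectral projections of $H$ and of the Wilson loops. Then $(\Psi_f,A\Psi_g)$ is a rigging form. It vanishes on functions supported over the sets $B_{S'}$ of the other sectors, so by (i) it is a multiple of $K_S$, and $A$ is a scalar. Different sectors are inequivalent, since the joint spectral measures of the Wilson loops are carried by disjoint sets. This proves (ii).

For (iii), recall that $e(\alpha+\beta)=e(\alpha)e(\beta)$ whenever $\alpha$, $\beta$ and $\alpha+\beta$ are imaginary roots. If $\kappa$ exists, roots of equal length in an irreducible component have the same type, since they are conjugate under $W_I$. A root that is the sum of two roots of equal length is then compact. In an irreducible root system every root is such a sum, except for the short roots of $B_k$, where we count $A_1$ as $B_1$. This gives the first condition. When it holds, the character taking the values $e(\alpha)$ on reflections is the product of all sign changes in the non-compact components. The second condition then says that $\kappa|_V=1$. The theorem is proved.

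We now return to the network of [1]. Both Cartan subgroups of SL(2,**R**) are admissible, and the split one has two components. Writing $a_t={\rm diag}(e^t,e^{-t})$, the general physical inner product is

$$K(f,f)=c_0\int_0^\pi|J_f(\theta)-J_f(-\theta)|^2d\theta+\sum_\pm c_\pm\int_0^\infty|J_f(\pm a_t)|^2dt,\qquad c_0,c_\pm\ge0. \tag{11}$$

There are three superselection sectors, and no boundary parameter is left. Each half-line carries the Neumann condition and has spectrum $(-\infty,0]$. The circle carries only even wave functions, with the simple eigenvalues

$$E=n^2,\qquad n=0,1,2,\dots$$

By Weyl's integration formula, the corresponding invariant distributions are proportional to $\cos n\theta/\sin\theta$ on elliptic elements and vanish on hyperbolic ones. They are the differences of the holomorphic and antiholomorphic discrete series characters, or of their limits when $n=0$. On the half-lines one finds the sums and differences of the two families of principal series characters.

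The odd wave functions on the circle are absent. The trace of the holonomy therefore has spectral multiplicity at most one on $(-2,2)$, whereas on the full network it has multiplicity two. Thus no member of the 36-parameter family comes, as a whole, from a rigging form. We can also see where the family originates. If test functions are required to avoid the singular elements, every choice of constants in (7) is allowed, and the boundary conditions have to be supplied by hand.

Other groups are handled by (iii). A maximally split Cartan subgroup has no non-compact imaginary root, so at least one sector always exists. A compact or complex group has one class of Cartan subgroups, and these are connected. In particular, the inner product for SL(2,**C**) is unique up to scale.

For SL(N,**R**), consider a Cartan subgroup with $k>0$ pairs of complex eigenvalues. Its imaginary roots form $k$ non-compact copies of $B_1$, and each reflection is represented by a matrix of determinant $-1$. If there is a real eigenvalue, this sign can be compensated and $T$ is not admissible. If $N=2k$, exactly the even products of reflections lie in $V$, so $T$ is admissible. It is also connected. The components of the diagonal subgroup are labelled, up to conjugacy, by the even number of negative entries. There are therefore $(N+1)/2$ sectors for odd $N$, and $N/2+2$ for even $N$.

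Finally, let $G$ be simple and non-compact, with a compact Cartan subgroup $T$. All roots are then imaginary, and $V$ is generated by the compact reflections. By (iii), $T$ is admissible only for the de Sitter groups Spin(2k,1), of which SL(2,**R**) is the first. For SU(2,1), SU(2,2), Spin(3,2) and all the others, the elliptic holonomies fill an open subset of the group, and yet they occur in no physical Hilbert space. For these groups $H$ has no normalizable eigenstate, although the discrete series exists.

To conclude, when the constraints are imposed after quantization, on test functions that reach every conjugacy class, the reality conditions fix the theory up to one normalization in each of finitely many sectors. Superselection is then forced, and the ambiguity of [1] disappears. The same conditions exclude every Cartan subgroup that fails (5), which a construction performed one orbit type at a time cannot detect. Enlarging the test space produces no further inner products, as long as $\Phi$ remains continuously and densely embedded. We have not treated covering groups and their $\theta$-angles, or groups whose complexification is not simply connected. Whether BRST quantization reproduces the anomaly also remains open.
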